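\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Th}{\Theta_{k,n}}
\newcommand{\Rt}{\tilde R}
\newcommand{\X}{\mathcal X^\circ}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Span}{\operatorname{span}}

\title[Repetition-free positroids]{Repetition-free positroids: classification, point counts, and failure of positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

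\begin{document}

\begin{abstract}
Galashin and Lam attached a convex set to each repetition-free permutation and expressed its positroid Catalan number as a count of Dyck paths. We prove their conjectures that this set determines the permutation up to cyclic shift and length-preserving conjugations, and that the point count of the associated variety is a generalized $q,t$-Catalan number at $t=1/q$. We then show that this point count can have negative coefficients. This disproves their positivity conjecture, along with positivity conjectures of Negu\c t and of Blasiak--Haiman--Morse--Pun--Seelinger.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Grassmannian is stratified by \emph{open positroid varieties} $\Pi_f^\circ$~\cite{Pos,KLS}. For a large family of strata, Galashin and Lam~\cite{GL} found that the Euler characteristic of the torus quotient is a number of Dyck paths. They proposed two conjectures refining this result. In this paper we decide every part of both.

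\subsection{Repetition-free permutations}
Let $\Th$ be the set of bijections $f:\Z\to\Z$ such that
\[
f(i+n)=f(i)+n,\qquad i<f(i)<i+n,\qquad \textstyle\sum_{i=1}^n(f(i)-i)=kn,
\]
and such that $f$ is an $n$-cycle modulo $n$. We assume $2\le k\le n-2$, the other cases being trivial. The diagonal torus of $\mathrm{PGL}_n$ acts freely on $\Pi_f^\circ$, with smooth quotient $\X_f$. The point count
\[
\Rt_f(q):=\#\X_f(\F_q)=\#\Pi^\circ_f(\F_q)/(q-1)^{n-1}
\]
is a polynomial in $q$, and $C_f:=\Rt_f(1)$ is the \emph{positroid Catalan number}.

An \emph{inversion} is a pair $i<j$ with $f(i)>f(j)$, taken up to shifts by $n$. The number of inversions is denoted $\ell(f)$. Exchanging $f(i)$ and $f(j)$ periodically splits the cycle in two, and after relabeling, the cycle through $i$ lies in some $\Theta_{k_1,n_1}$. The points $(k_1,n_1-k_1)$, one for each inversion, form the multiset $\Gamma(f)\subset[k-1]\times[n-k-1]$. If no point is repeated, $f$ is \emph{repetition-free}.

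We draw first coordinates vertically. A set $\Gamma$ is \emph{convex} if $\Gamma\cup\{(0,0),(k,n-k)\}$ contains every lattice point of its convex hull.

\begin{theorem}[{\cite[Theorem 1.3]{GL}}]\label{thm:GL}
For repetition-free $f\in\Th$, the set $\Gamma(f)$ is convex and centrally symmetric, and $C_f$ is the number of lattice paths from $(0,0)$ to $(k,n-k)$ that lie above the diagonal and avoid $\Gamma(f)$. All convex centrally symmetric subsets of $[k-1]\times[n-k-1]$ occur.
\end{theorem}

These paths correspond to the subdiagrams of a partition $\lambda(f)=(\lambda_1,\dots,\lambda_k)$. Here $\lambda_{k-j}$ counts the lattice points $(j,x)$ with $x\ge1$ that are strictly above the diagonal and outside $\Gamma(f)$. Put $\ba(f)=(a_2,\dots,a_k)$, where $a_i=\lambda_{i-1}-\lambda_i$.

\subsection{Generalized $q,t$-Catalan numbers}
Let $S$ be a standard Young tableau with $k$ boxes. If the entry $i$ is in row $r$ and column $c$, set $z_i=q^{c-1}t^{r-1}$ and $c_i=c-r$. Following~\cite{GHSR}, let $C_\ba(q,t):=\sum_S z_2^{a_2}\cdots z_k^{a_k}\wt(S)$, where
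\begin{equation}\label{eq:wt}
\wt(S):=\prod_{i=2}^k\frac1{(1-z_i^{-1})(1-qtz_{i-1}/z_i)}\prod_{i<j}\frac{(1-z_i/z_j)(1-qtz_i/z_j)}{(1-qz_i/z_j)(1-tz_i/z_j)}
\end{equation}
and all factors equal to zero are omitted. For $a_i\ge0$ this is a polynomial, and $C_\ba(1,1)$ counts the subdiagrams of $(a_2+\dots+a_k,\dots,a_k)$~\cite[Proposition 1.1]{GHSR}.

For repetition-free $f$, \cite[Conjecture 7.1]{GL} makes four predictions, with the equalities understood up to a monomial.
\begin{enumerate}
\item[(A)] The positroid knot of $f$ is the Coxeter knot of $\ba(f)$.
\item[(B)] The mixed Hodge polynomial of $\X_f$ equals $C_{\ba(f)}(q,t)$.
\item[(C)] $\Rt_f(q)$ equals $C_{\ba(f)}(q,1/q)$.
\item[(D)] The polynomials in (B) and (C) have nonnegative coefficients.
\end{enumerate}

\subsection{Main results}
The \emph{cyclic shift} of $f$ is given by $(\sigma f)(i)=f(i-1)+1$. Let $s_i$ be the periodic transposition of $i$ and $i+1$. Two elements of $\Th$ are \emph{c-equivalent} if they are connected by length-preserving conjugations $f\mapsto s_ifs_i$. Our first result adds uniqueness to Theorem~\ref{thm:GL} and extends its counting formula from $q=1$ to all $q$.

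\begin{theorem}\label{thm:main}
Let $\Gamma\subset[k-1]\times[n-k-1]$ be a convex centrally symmetric set.
\begin{enumerate}
\item[(i)] The permutations $f\in\Th$ with $\Gamma(f)=\Gamma$ form exactly $\gcd(k,n)$ c-equivalence classes, and $\sigma$ permutes these classes cyclically.
\item[(ii)] Every such $f$ satisfies $\Rt_f(q)=q^{|\lambda(f)|}\,C_{\ba(f)}(q,1/q)$.
\end{enumerate}
\end{theorem}

Part (i) is~\cite[Conjecture 7.3]{GL}, and part (ii) is (C). Prediction (A) follows as well (Corollary~\ref{cor:knot}). One would like to go further and write $\Rt_f(q)$ as a sum of powers of $q$ over the Dyck paths of Theorem~\ref{thm:GL}. Our second result shows that this is impossible.

\begin{theorem}\label{thm:neg}\
\begin{enumerate}
\item[(i)] For every $k\ge7$ there are integers $a_2\ge\dots\ge a_k\ge0$ such that $C_\ba(q,t)$ has a negative coefficient.
\item[(ii)] For every $k\ge8$ there are $n$ and a repetition-free $f\in\Th$ such that $\Rt_f(q)$ has a negative coefficient. The variety $\X_f$ then has cohomology in odd degree.
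\item[(iii)] Let $k=2m^2$ with $m\ge2$. There are a constant $c>0$ and repetition-free permutations $f_N$ with this value of $k$ such that, for all large even $N$,
\[
C_{f_N}=O(N^{k-1})\qquad\text{and}\qquad \dim H^{\mathrm{odd}}(\X_{f_N})\ge cN^{k-1+(m-1)^2}.
\]
\end{enumerate}
\end{theorem}

Every weakly decreasing $\ba$ is of the form $\ba(f)$, and mixed Hodge polynomials have nonnegative coefficients. Thus (B) and (D) are false. Part (i) also disproves Negu\c t's conjecture~\cite[Conjecture 1.3]{GHSR}.

Since $C_\ba(q,t)$ is a Schur coefficient of the symmetric function that~\cite{BHMPS} attaches to a convex curve (see~\cite[Section 7.2]{GL}), the Schur positivity conjecture~\cite[Conjecture 7.1.1]{BHMPS} fails too. So does its extension~\cite[Conjecture 1.13]{GLmono}.

\subsection{Earlier work}
For permutations of minimal length, Theorem~\ref{thm:main}(i) follows from results of He and Nie~\cite{HN}; see~\cite[Proposition 2.3 and Remark 7.4]{GL}. Galashin and George~\cite{GG} treated minimal length elements of arbitrary cycle type.

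For the special permutations built from concave curves, Galashin and Lam proved (A) in~\cite[Theorem 2.5]{GLplabic}. For those permutations (C) can also be extracted from their results on HOMFLY polynomials~\cite{GLqt,GLmono}. We prove the formula directly, because Theorem~\ref{thm:neg} depends on it.

Nonnegativity of $C_\ba(q,t)$ is known for $k\le4$~\cite{GHSR} and for partitions cut out by a straight line~\cite{BHMPS}. In the latter case, the Khovanov--Rozansky homology was computed in~\cite{CGHM}. Martinez~\cite{Mar} recently gave bijective proofs of several recurrences for $C_f$.

\section{Bounded affine permutations}

\subsection{Strands}
Fix $f\in\Th$ and $x_0\in\Z$, and let $x_r:=f^r(x_0)$. Then $x_{r+n}=x_r+kn$, and $x_0,\dots,x_{n-1}$ represent all residues modulo $n$. We call the elements $r\in\Z/n$ \emph{strands}. The \emph{lifts} of $r$ are the intervals $[x_r,x_{r+1}]+jn$ for $j\in\Z$. Each integer is the left end of one lift and the right end of one lift.

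Write $r\succ s$ if a lift of $s$ lies in the interior of a lift of $r$. In this case we say that $r$ and $s$ are \emph{related}. Relations are in bijection with inversions.

For $0<b<n$ put $G_b(r):=\lfloor (x_{r+b}-x_r)/n\rfloor$. All lifts are shorter than $n$, so
\begin{equation}\label{eq:G}
G_b(r+1)-G_b(r)=\begin{cases}-1&\text{if } r\succ r+b,\\ \phantom{-}1&\text{if } r+b\succ r,\\ \phantom{-}0&\text{otherwise.}\end{cases}
\end{equation}

Let $\Gamma'(f)$ be the image of $\Gamma(f)$ under $(j,x)\mapsto(j,j+x)$, and let $\delta:=(k,n)$. By the proof of~\cite[Proposition 4.3]{GL}, the multiplicity of $(j,b)$ in $\Gamma'(f)$ is the number of $r\in\Z/n$ at which $G_b$ drops from $j$ to $j-1$. Hence $f$ is repetition-free if and only if each $G_b$ is \emph{cyclically unimodal}, meaning that it weakly increases along one arc of $\Z/n$ and weakly decreases along the complementary arc.

Set $\phi(b):=\max_rG_b(r)$ and $\phi(0):=0$.

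\begin{lemma}\label{lem:phi}
The function $\phi$ is determined by $\Gamma(f)$. For repetition-free $f$ and $1\le j<k$,
\[
\#\{0\le b<n:\phi(b)<j\}=\lambda_{k-j}+j+1.
\]
\end{lemma}
\begin{proof}
For $0<b<n$, the numbers $(x_{r+b}-x_r)/n$ are not integers and have average $kb/n$. So $\min G_b<kb/n$ and $\phi(b)\ge\lfloor kb/n\rfloor$. Also, $(j,b)\in\Gamma'(f)$ if and only if $\min G_b<j\le\phi(b)$. Thus $(j,b)$ is strictly above the diagonal and outside $\Gamma'(f)$ exactly when $j>\phi(b)$. Both claims follow, since $\phi(b)<j$ holds for all $0\le b\le j$.
\end{proof}

\subsection{Forward moves}
We label the strands of $g=s_ifs_i$ using the orbit $(s_i(x_r))$. Let $v$ and $u$ be the strands of $f$ that have lifts ending at $i$ and $i+1$, respectively. Conjugation by $s_i$ affects only the pairs $\{u,v\}$ and $\{u+1,v+1\}$, on which the possible relations of $f$ are $u\succ v$ and $v+1\succ u+1$. The moves of~\cite[Section 2.2]{GL} take the following form.
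\begin{itemize}
\item If only $u\succ v$ holds, then $g\in\Th$, and this relation is replaced by $u+1\succ v+1$. We call this a \emph{forward move}.
\item If only $v+1\succ u+1$ holds, then $f$ is obtained from $g$ by a forward move.
\item If both hold, then $g\in\Th$ and both relations disappear. We say that $f$ has a \emph{double crossing} at $i$.
\item If neither holds, then $\ell(g)=\ell(f)+2$.
\end{itemize}
So c-equivalence is generated by forward moves. Both $\Gamma(f)$ and $\Rt_f(q)$ are invariant under c-equivalence and under $\sigma$~\cite[Propositions 3.1 and 3.7, Lemma 4.5]{GL}.

\subsection{Double crossings}
We need two further results of~\cite{GL}.

\begin{proposition}[{\cite[Proposition 2.3, Lemma 4.5]{GL}}]\label{prop:reduce}
The minimal length in $\Th$ is $\gcd(k,n)-1$, and all elements of this length are related by c-equivalence and cyclic shift. Every other element is c-equivalent to one with a double crossing. Removing a double crossing from a repetition-free permutation gives a repetition-free permutation.
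\end{proposition}

Suppose that $f$ has a double crossing at $0$. Take $x_0=0$, and let $0<m<n$ satisfy $x_m\equiv1\pmod n$. Resolving the inversion $(0,1)$ closes up the sets of strands
\begin{equation}\label{eq:AB}
A=\{0,\dots,m-1\}\qquad\text{and}\qquad B=\{m,\dots,n-1\}
\end{equation}
into permutations $f_A\in\Theta_{\delta_A}$ and $f_B\in\Theta_{\delta_B}$, where $\delta_A+\delta_B=\delta$.

\begin{proposition}[{\cite[Proposition 5.9, Corollaries 5.21 and 5.23]{GL}}]\label{prop:layers}
Assume in addition that $f$ is repetition-free, and let $Z$ be the convex hull of $\Gamma'(f)\cup\{0,\delta\}$.
\begin{enumerate}
\item[(a)] There is no relation $s\succ r$ with $s\in B$ and $r\in A$.
\item[(b)] $\Gamma'(f_A)$ and $\Gamma'(f_B)$ are contained in $Z$, and $\delta_A$ and $\delta_B$ are vertices of $Z$.
\end{enumerate}
\end{proposition}

\section{Unimodal rankings}
A \emph{ranking} is a total order $\rhd$ on the strands, and we read $r\rhd s$ as ``$r$ is higher than $s$.'' It is \emph{compatible} with $f$ if $r\succ s$ implies $r\rhd s$. It is \emph{unimodal} if, for every $b$, the set $W_b$ of the $b$ highest strands is an interval of $\Z/n$. In this section we prove the following characterization.

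\begin{theorem}\label{thm:unimodal}
A permutation $f\in\Th$ is repetition-free if and only if it has a compatible unimodal ranking.
\end{theorem}

\begin{lemma}\label{lem:window}
Fix a unimodal ranking and $0<b<n$.
\begin{enumerate}
\item[(a)] If $r+b-1\rhd r-1$ and $r\rhd r+b$, then $W_b=\{r,\dots,r+b-1\}$.
\item[(b)] If the ranking is compatible with $f$, then $G_b$ is cyclically unimodal and attains its maximum at the first strand of $W_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We claim that both $r$ and $r+b-1$ are higher than both $r-1$ and $r+b$. This is clear if $b=1$ or $b=n-1$. Otherwise the four strands are distinct. If $r-1\rhd r$, then some interval $W_j$ contains $r-1$ and $r+b-1$ but neither $r$ nor $r+b$, which is impossible. Similarly $r+b-1\rhd r+b$, and the claim follows. So some $W_j$ contains $r$ and $r+b-1$ but neither $r-1$ nor $r+b$. This proves (a).

(b) By (a), as $r$ goes around $\Z/n$, the comparison changes from $r+b\rhd r$ to $r\rhd r+b$ exactly once, at the first strand of $W_b$. Now apply~\eqref{eq:G}.
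\end{proof}

\begin{lemma}\label{lem:invariance}
If $f$ has a compatible unimodal ranking, then so does every permutation c-equivalent to $f$.
\end{lemma}
\begin{proof}
The involution sending $f$ to the map $i\mapsto-f^{-1}(-i)$ reverses the cyclic order of the strands, preserves $\succ$, and exchanges forward moves with their inverses. So it suffices to consider a forward move, replacing $u\succ v$ by $u+1\succ v+1$.

Put $X=v+1$ and $Y=u+1$. If $Y\rhd X$, we keep the ranking. Suppose that $X\rhd Y$. By Lemma~\ref{lem:window}(a), $W_b=\{X,\dots,Y-1\}$ for some $b$. Before the move, $X$ and $Y$ have lifts $[i,x']$ and $[i+1,y']$ with $x'<y'$. Hence, for any third strand $e$,
\[
X\succ e\ \Longrightarrow\ Y\succ e,\qquad\text{and}\qquad e\succ Y\ \Longrightarrow\ e\succ X.
\]
By compatibility, a strand $e$ with $X\rhd e\rhd Y$ is therefore related to neither $X$ nor $Y$.

Define a new ranking by listing $W_b\setminus\{X\}$ in the old order, then $Y$, then $X$, then the remaining strands in the old order. Its sets of highest strands are $W_j\setminus\{X\}$ for $j\le b$, the set $\{X+1,\dots,Y\}$, and $W_j\cup\{Y\}$ for $j\ge b$. All of these are intervals. Apart from $\{X,Y\}$, every pair whose order has changed consists of $X$ or $Y$ and a strand that was ranked between them. So the new ranking is compatible with the permutation obtained after the move.
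\end{proof}

\begin{lemma}\label{lem:double}
Let $f$ be repetition-free with a double crossing at $0$. If $g=s_0fs_0$ has a compatible unimodal ranking, then so does $f$.
\end{lemma}
\begin{proof}
We use the notation~\eqref{eq:AB}. The relations of $g$ are those of $f$ except for $0\succ m$ and $m-1\succ n-1$. In particular, $f$ and $g$ have the same relations inside $A$ and inside $B$.

\smallskip\noindent\emph{Step 1. If two strands $r<s$ of $A$ are related, then some strand in $\{r,\dots,s\}$ is related in $g$ to a strand of $B$. The same holds with $A$ and $B$ exchanged.}

Let $(x'_j)$ be the orbit of $g$. Draw strand $j$ as the segment from $(x'_j/n,j)$ to $(x'_{j+1}/n,j+1)$, and project to the torus $\R^2/\Z^2$. Two strands cross exactly when they are related.

The part of the strands $r,\dots,s$ between the two passages through the crossing of $r$ and $s$ is a closed curve. Let $\alpha$ be its homology class. Resolving this crossing in $f_A$ and using central symmetry of the inversion multiset~\cite[Corollary 4.4]{GL}, we get $\delta_A-\alpha\in\Gamma'(f_A)$.

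The strands of $B$, closed up by a vertical segment of length $1/n$, form a closed curve of class $\delta_B$. The added segment misses the first curve. If the assertion fails, the two curves are disjoint, so $\alpha$ is a positive multiple of $\delta_B$. Then $\delta_A$ lies strictly between the points $\delta_A-\alpha$ and $\delta_A+\delta_B=\delta$ of $Z$. This contradicts Proposition~\ref{prop:layers}(b). The argument for $B$ is the same.

\smallskip\noindent\emph{Step 2. There is a compatible order on $A$ whose sets of highest strands are subintervals of $A$.}

We build it from the bottom up. It suffices to show that every interval $J=\{u,\dots,w\}\subset A$ has an endpoint $e$ with no relation $e\succ r$, $r\in J$. We then rank $e$ lowest in $J$ and continue with $J\setminus\{e\}$.

Suppose instead that $u\succ r$ and $w\succ s$ for some $r,s\in J$. In the given ranking for $g$, the lowest strand $v$ of $J$ is then not an endpoint. It is lower than both of its neighbors, so by unimodality it is the lowest of all strands.

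Let $A'\subset A$ be the set of strands ranked below every strand of $B$. This is an interval containing $v$, and it remains an interval when the lowest strand of $B$ is added. So $A'$ contains an endpoint of $A$, and hence contains $u$ or $w$. Accordingly it contains $\{u,\dots,r\}$ or $\{s,\dots,w\}$. By Step~1, some strand of $A'$ is related in $g$ to a strand of $B$. One direction of this relation is excluded by compatibility, and the other by Proposition~\ref{prop:layers}(a). This is a contradiction.

\smallskip
Reversing $\rhd$ and $\succ$ in Step~2 gives a compatible order on $B$ whose sets of lowest strands are subintervals of $B$. Rank all of $A$ above all of $B$. The result is unimodal, and it is compatible with $f$ by Proposition~\ref{prop:layers}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unimodal}]
The ``if'' direction is Lemma~\ref{lem:window}(b). For the converse we use induction on $\ell(f)$. Cyclic shifts clearly preserve the existence of a compatible unimodal ranking. By Proposition~\ref{prop:reduce} and Lemmas~\ref{lem:invariance} and~\ref{lem:double}, it therefore suffices to treat one permutation of minimal length.

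Apply the construction of~\cite[Section 6.1]{GL} to the set of interior lattice points on the diagonal. It gives a concave sequence $H_0,\dots,H_n$ and a permutation $f_H$ of length $\gcd(k,n)-1$ such that $\lfloor(x_s-x_r)/n\rfloor=\lfloor H_s-H_r\rfloor$ for $0\le r,s\le n$. By~\eqref{eq:G}, a relation $r\succ s$ forces $H_{r+1}-H_r>H_{s+1}-H_s$. So the ranking $0\rhd1\rhd\dots\rhd n-1$ is compatible with $f_H$.
\end{proof}

\section{c-equivalence classes}
Say that $f$ is \emph{based at $p$} if the ranking $p\rhd p+1\rhd\dots\rhd p+n-1$ is compatible with $f$.

We will use the following observation twice. For a fixed ranking, any sequence of forward moves that keeps the ranking compatible is finite. Indeed, each move advances one relation from $(u,v)$ to $(u+1,v+1)$, and $u+j\rhd v+j$ cannot hold for all $j$.

\begin{lemma}\label{lem:base}
Suppose that $f$ has a compatible unimodal ranking with highest strand $p$, and let $p'\in\{p,p+1\}$. Then some sequence of forward moves makes $f$ based at $p'$.
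\end{lemma}
\begin{proof}
For $0\le b<n$ write $W_b=\{l_b,\dots,l_b+b-1\}$, where $l_0=p'$ and $l_b\in\{l_{b-1},l_{b-1}-1\}$. If all $l_b$ are equal, we are done. Otherwise take the largest $b$ with $l_b=l_{b-1}-1$. Then $X=l_b$ is the lowest strand in $W_b$, and $Y=l_b+b$ is the highest strand outside $W_b$.

If $X\not\succ Y$, exchange $X$ and $Y$ in the ranking. The ranking stays unimodal and compatible, and $l_b$ increases by one. Since $l_b\le l_0$, this can happen only finitely often. By the observation above, it remains to show that when $X\succ Y$, some forward move keeps the current ranking compatible.

Choose lifts $[x,x']$ of $X$ and $[y,y']$ of $Y$ with $x<y<y'<x'<x+n$. The strand ending at $y'$ is outside $W_b$, and the strand ending at $x'$ is in $W_b$. So for some $y'\le z<x'$, a strand $v\notin W_b$ ends at $z$ and a strand $u\in W_b$ ends at $z+1$. By the choice of $X$ and $Y$ we have $v\not\succ Y$ and $X\not\succ u$. Therefore
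\[
f^{-1}(z+1)\le x<y\le f^{-1}(z),
\]
and so $u\succ v$.

Since $x<z<x+n$, the strand $v+1$, which starts at $z$, is not $X$. Hence $v+1\notin W_b$. On the other hand, $u+1\in W_b\cup\{Y\}$. It follows that $u+1\rhd v+1$. In particular $v+1\not\succ u+1$, so conjugation by $s_z$ is a forward move, and it keeps the ranking compatible.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $f$ be based at $0$. After forward moves that keep it based at $0$, the sequence $(x_r-x_0)_{r\in\Z}$ depends only on $\Gamma(f)$.
\end{lemma}
\begin{proof}
Applying a cyclic shift, we may assume $x_0=0$. Suppose that $f^{-1}(z)>f^{-1}(z+1)$ for some $1\le z\le n-2$. The strands $v$ and $u$ ending at $z$ and $z+1$ satisfy $u\succ v$ and are different from $n-1$. Thus $0\le u<v\le n-2$ and $u+1\rhd v+1$. So conjugation by $s_z$ is a forward move that keeps $f$ based at $0$ and fixes $x_0$. After finitely many such moves,
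\begin{equation}\label{eq:incr}
f^{-1}(1)<f^{-1}(2)<\dots<f^{-1}(n-1).
\end{equation}

By Lemma~\ref{lem:window}(b), $\lfloor x_r/n\rfloor=\phi(r)$ for $0\le r<n$. The numbers $h_r:=x_r-n\phi(r)$ form a permutation of $0,\dots,n-1$ with $h_0=0$. Put $\epsilon_r:=\phi(r)-\phi(r-1)$, so that $f^{-1}(h_r)=h_{r-1}-n\epsilon_r$. By~\eqref{eq:incr}, for $1\le r,s<n$,
\[
h_r<h_s\quad\Longleftrightarrow\quad \epsilon_r>\epsilon_s,\ \text{ or }\ \epsilon_r=\epsilon_s\text{ and }h_{r-1}<h_{s-1}.
\]
By induction on $\min(r,s)$, the function $\phi$ determines the relative order of the $h_r$, and hence all the $x_r$. We conclude by Lemma~\ref{lem:phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Theorem~\ref{thm:GL}, some $f$ has $\Gamma(f)=\Gamma$. By Theorem~\ref{thm:unimodal} and Lemmas~\ref{lem:base} and~\ref{lem:normal}, every such $f$ is c-equivalent to a cyclic shift of a single permutation $f_\Gamma$. This permutation is based at $0$ and has an orbit $(y_r)$ with $y_0=0$. Let $d=\gcd(k,n)$.

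A forward move raises one of $x_0,\dots,x_{n-1}$ by $1$ and lowers another by $1$. So it preserves $\Sigma:=x_0+\dots+x_{n-1}$. Apply Lemma~\ref{lem:base} to $f_\Gamma$ with $p'=1$, and then Lemma~\ref{lem:normal} with the strand $1$ in place of $0$. We reach an orbit $x_r=y_{r-1}+c$ for some $c\in\Z$. Comparing the values of $\Sigma$ gives $nc=y_{n-1}-y_{-1}=kn$. Hence $f_\Gamma$ is c-equivalent to $\sigma^kf_\Gamma$. Since $\sigma^n$ is the identity, it is also c-equivalent to $\sigma^df_\Gamma$. So there are at most $d$ classes, permuted transitively by $\sigma$.

For the lower bound we argue as in~\cite[Remark 7.4]{GL}. Replacing $x_0$ by $x_1$ or by $x_0+n$ changes $\Sigma$ by $kn$ or by $n^2$. Thus $\Sigma$ modulo $dn$ is an invariant of the c-equivalence class. The shift $\sigma$ adds $n$ to it, so there are at least $d$ classes.
\end{proof}

\begin{corollary}\label{cor:knot}
For repetition-free $f\in\Th$, the isomorphism type of $\Pi_f^\circ$ depends only on $\Gamma(f)$, and the positroid knot of $f$ is isotopic to the Coxeter knot of $\ba(f)$.
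\end{corollary}
\begin{proof}
Cyclic shift and c-equivalence preserve the variety~\cite{MS,FSB} and the knot~\cite[Section 7.3]{GL}. By Theorem~\ref{thm:main}(i), we may therefore assume that $f$ is built from a concave curve. In that case the knot is identified in~\cite[Theorem 2.5]{GLplabic}.
\end{proof}

\section{The counting formula}
We now prove Theorem~\ref{thm:main}(ii). By part (i), we may assume that $f$ is based at $0$ and that $x_0=0$. Let $T_1,\dots,T_{k-1}$ be the generators of the braid group on $k$ strands. We use the same letters for their images in the Hecke algebra, where $(T_l-q)(T_l+1)=0$.

\subsection{Chains of flags}
The model in this subsection goes back to~\cite{STWZ}; see also~\cite{CGGS}. Let $I_i:=\{j\ge i: f^{-1}(j)<i\}$. This set has $k$ elements, its least element is $i$, and $I_{i+1}=(I_i\setminus\{i\})\cup\{f(i)\}$. Let $f(i)$ be the $p_i$-th smallest element of $I_{i+1}$, and put
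\[
\beta_f:=\prod_{i=0}^{n-1}T_1T_2\cdots T_{p_i-1}.
\]
The Hecke algebra acts on functions on complete flags in $\F_q^k$. The operator $T_l$ sums over the flags that differ from a given one in exactly the $l$-th subspace. Let $\Tr$ denote the trace in this representation.

\begin{lemma}\label{lem:flags}
We have $\Rt_f(q)=(q-1)\Tr(\beta_f)/|\mathrm{GL}_k(\F_q)|$.
\end{lemma}
\begin{proof}
The points of $\Pi^\circ_f(\F_q)$ are the (free) $\mathrm{GL}_k$-orbits of $n$-periodic spanning sequences $(v_i)$ in $\F_q^k$ such that $f(i)$ is the least $j$ with $v_i\in\Span(v_{i+1},\dots,v_j)$. For such a sequence, the spaces $\Span(v_i,\dots,v_j)$ with $j\ge i$ form a complete flag $F_i$. These flags satisfy
\begin{equation}\label{eq:chain}
F_i^{(l)}=F_i^{(1)}\oplus F_{i+1}^{(l-1)}\ \ (l\le p_i),\qquad F_i^{(l)}=F_{i+1}^{(l)}\ \ (l\ge p_i).
\end{equation}

Conversely, take an $n$-periodic chain of flags satisfying~\eqref{eq:chain} and periodic nonzero vectors $v_i\in F_i^{(1)}$. Induction on $j-i$ shows that $\Span(v_i,\dots,v_j)=F_i^{(l)}$ with $l=|I_i\cap[i,j]|$. So $(v_i)$ is a sequence of the required kind.

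The matrix entry of $T_1\cdots T_{p_i-1}$ at $(F_i,F_{i+1})$ is $1$ if~\eqref{eq:chain} holds and is $0$ otherwise. Hence there are $(q-1)^n\Tr(\beta_f)$ sequences in total.
\end{proof}

\subsection{Coxeter braids}
Let $L_i:=T_{i-1}\cdots T_1T_1\cdots T_{i-1}$ be the Jucys--Murphy braids. The next statement is a braid-level version of~\cite[Theorem 2.5]{GLplabic}. The idea of placing successive arcs of the curve at different altitudes also appears in~\cite{GLmono}.

\begin{lemma}\label{lem:braid}
The braid $\beta_f$ is conjugate to $L_2^{a_2+1}\cdots L_k^{a_k+1}\,T_1\cdots T_{k-1}$, where $(a_2,\dots,a_k)=\ba(f)$.
\end{lemma}
\begin{proof}
The permutation $f$ has $k$ orbits on $\Z$. For $j\in[k]$, call the orbit $\{x_r-(j-1)n\}_{r\in\Z}$ \emph{ball $j$}. Each $I_i$ meets each ball once, and so defines an ordering $\pi_i$ of the balls. To pass from $\pi_i$ to $\pi_{i+1}$, the first ball is \emph{thrown} to position $p_i$. Drawing it over the balls that it passes gives the braid $T_1\cdots T_{p_i-1}$.

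We claim that for $0\le i<n$, the thrown ball $j$ passes every ball with a larger label. Write $i=x_s-(j-1)n$, where $0\le s<n$. If ball $l$ is not passed, then for some $r$ we have
\[
x_r-(l-1)n<i<f(i)<x_{r+1}-(l-1)n.
\]
These inequalities force $0\le r<n$ and $r\succ s$. Since $f$ is based at $0$, we get $r<s$. Hence $i+(l-1)n<x_{r+1}\le x_s=i+(j-1)n$, so $l<j$, as claimed.

For an ordering $\pi$, let $B_\pi$ be the braid that carries $(1,\dots,k)$ to $\pi$ while each ball $j$ stays at altitude $j$. It is well defined because the space of such configurations is contractible. In the pure braid $B_{\pi_i}T_1\cdots T_{p_i-1}B_{\pi_{i+1}}^{-1}$, only the thrown ball $j$ leaves its altitude. It rises to the left of all higher balls, descends to the right of all of them, and never goes below altitude $j$. So this braid is the loop of ball $j$ around the balls $j+1,\dots,k$, namely
\[
Y_j:=T_j\cdots T_{k-1}T_{k-1}\cdots T_j,\qquad Y_k:=1.
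\]
The $Y_j$ commute. If ball $j$ is thrown $e_j$ times for $0\le i<n$, we obtain
\[
\beta_f=B_{\pi_0}^{-1}\,Y_1^{e_1}\cdots Y_k^{e_k}\,B_{\pi_n}.
\]

Ball $1$ is first in $\pi_0$. Since $I_n=I_0+n$, the ordering $\pi_n$ is obtained from $\pi_0$ by lowering each label by one modulo $k$. Therefore $B_{\pi_n}=T_{k-1}^{-1}\cdots T_1^{-1}B_{\pi_0}$. As $T_{k-1}^{-1}\cdots T_1^{-1}Y_1=T_{k-1}\cdots T_1$, the braid $\beta_f$ is conjugate to
\[
Y_1^{e_1-1}Y_2^{e_2}\cdots Y_{k-1}^{e_{k-1}}\,T_{k-1}\cdots T_1.
\]
Conjugation by the half twist sends $T_l$ to $T_{k-l}$ and $Y_j$ to $L_{k+1-j}$.

Finally, $e_j=\#\{0\le r<n:\phi(r)=j-1\}$ by Lemma~\ref{lem:window}(b). Lemma~\ref{lem:phi} then gives $e_1=a_k+2$ and $e_j=a_{k+1-j}+1$ for $1<j<k$.
\end{proof}

\subsection{Sums over tableaux}
For a partition $\mu$, let $\mu'$ be its transpose and let $\nu(\mu):=\sum_i(i-1)\mu_i$. Put
\[
P(\mu):=\frac{(q-1)^{|\mu|}\,q^{\nu(\mu')}}{\prod_h(q^h-1)},
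\]
where $h$ runs over the hook lengths of $\mu$. For a standard tableau $S$, let $\mu^{(i)}$ be the shape formed by the entries $1,\dots,i$. We identify each box with its monomial in $q$ and $t$.

\begin{lemma}\label{lem:wt}
For a standard tableau $S$ of shape $\mu\vdash k$, we have
\begin{equation}\label{eq:corners}
\wt(S)=\prod_{i=2}^k\frac{\prod_{\rho\ne z_{i-1}}(1-qt\rho/z_i)}{\prod_{\chi\ne z_i}(1-\chi/z_i)},
\end{equation}
where $\rho$ and $\chi$ run over the removable and the addable boxes of $\mu^{(i-1)}$, respectively. Moreover,
\begin{equation}\label{eq:spec}
\wt(S)\big|_{t=1/q}=P(\mu)\prod_{i=1}^{k-1}\frac1{1-q^{c_i-c_{i+1}}}.
\end{equation}
\end{lemma}
\begin{proof}
Formula~\eqref{eq:corners} follows from~\eqref{eq:wt} and the identity
\[
1-(1-q)(1-t)\sum_{j<i}z_j=\sum\chi-qt\sum\rho.
\]
The addable and removable boxes of a partition have distinct contents, so no factor of~\eqref{eq:corners} vanishes identically at $t=1/q$.

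Adding box $i$ creates a hook of length $1$ and lengthens each hook in its row and in its column by one. The resulting products telescope to the usual formula
\[
\frac{P(\mu^{(i)})}{P(\mu^{(i-1)})}=\frac{\prod_{\rho}(1-q^{c(\rho)-c_i})}{\prod_{\chi\ne z_i}(1-q^{c(\chi)-c_i})},
\]
where $c(\cdot)$ denotes the content. Comparing with~\eqref{eq:corners} gives~\eqref{eq:spec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We recall two standard facts~\cite{GP,Ram}. First, the irreducible Hecke module indexed by $\mu\vdash k$ occurs in the space of functions on flags with multiplicity
\[
|\mathrm{GL}_k(\F_q)|\,q^{\nu(\mu)-\binom k2}\Big/\prod_h(q^h-1).
\]
Second, this module has a seminormal basis $(v_S)$ indexed by the standard tableaux of shape $\mu$, in which
\[
L_iv_S=q^{i-1+c_i}v_S,\qquad T_iv_S\in\frac{q-1}{1-q^{c_i-c_{i+1}}}\,v_S+\mathbb C\,v_{s_iS}.
\]
Here $v_{s_iS}=0$ if $s_iS$ is not standard.

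No nonempty subword of $s_1\cdots s_{k-1}$ fixes $S$. So each diagonal entry of $T_1\cdots T_{k-1}$ is the product of the corresponding diagonal entries of its factors. We also have $\sum_i(i-1)a_i=|\lambda(f)|$ and $\sum_ic_i=\nu(\mu')-\nu(\mu)$. Lemmas~\ref{lem:flags} and~\ref{lem:braid} now give
\[
\Rt_f(q)=q^{|\lambda(f)|}\sum_Sq^{a_2c_2+\dots+a_kc_k}\,P(\mu^{(k)})\prod_{i=1}^{k-1}\frac1{1-q^{c_i-c_{i+1}}}
\]
for all prime powers $q$, and hence identically. By~\eqref{eq:spec}, the sum is $C_{\ba(f)}(q,1/q)$.
\end{proof}

\section{Negative coefficients}
Write $\|F\|$ for the sum of the absolute values of the coefficients of a Laurent polynomial $F$. It bounds $|F|$ at every point whose coordinates have modulus $1$. If the coefficients of $F$ are nonnegative, then $\|F\|$ is the value of $F$ when all variables equal $1$. We will compare these quantities near roots of unity.

Let $\bb=(b_2,\dots,b_k)$ with $b_i:=(2k)^{k-i}$. A partition with $k-1$ rows of length $O(N)$ has $O(N^{k-1})$ subdiagrams, so
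\begin{equation}\label{eq:upper}
C_{N\bb}(1,1)=O(N^{k-1})\qquad\text{as }N\to\infty.
\end{equation}

\begin{lemma}\label{lem:pole}
Let $\zeta$ be a root of unity. Suppose that for some standard tableau $S$ with $k$ boxes, the restriction of $\wt(S)$ to $(q,t)=(\zeta e^y,\zeta e^{-y})$ has a pole of order $p$ at $y=0$. Then there are $\theta\in\R$ and $c>0$ such that
\[
\big|C_{N\bb}(\zeta e^{\mathrm i\theta/N},\zeta e^{-\mathrm i\theta/N})\big|\ge cN^p
\]
for all large $N$ with $\zeta^N=1$.
\end{lemma}
\begin{proof}
Addable boxes have distinct contents, so by~\eqref{eq:corners} every $\wt(S)$ restricts to a meromorphic function of $y$. We may assume that $p$ is the largest pole order among all tableaux. Let $\kappa_S$ be the coefficient of $y^{-p}$ in $\wt(S)$, and put $E(S):=\sum_ib_ic_i$.

If $\zeta^N=1$, then $z_i^N=e^{Nyc_i}$. Hence for real $\theta\ne0$, as $N\to\infty$ through such values,
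\begin{equation}\label{eq:limit}
N^{-p}\,C_{N\bb}(\zeta e^{\mathrm i\theta/N},\zeta e^{-\mathrm i\theta/N})\longrightarrow(\mathrm i\theta)^{-p}\sum_S\kappa_S\,e^{\mathrm i\theta E(S)}.
\end{equation}
A standard tableau is determined by its sequence of contents, and any two contents differ by less than $2k$. By the choice of $\bb$, the integers $E(S)$ are therefore distinct. Since some $\kappa_S$ is nonzero, the sum in~\eqref{eq:limit} is a nonzero trigonometric polynomial. Choose $\theta\ne0$ at which it does not vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}(i)]
Let $k=7$, and let $S$ be the tableau with
\[
(z_1,\dots,z_7)=(1,\,q,\,t,\,q^2,\,qt,\,t^2,\,q^3).
\]
By~\eqref{eq:corners},
\[
\wt(S)=\frac{(1-t)^3\,(1-t^2/q)\,(1-q^3/t)}{(1-t/q)^4\,(1-t^2/q^2)^2\,(1-t^3/q^3)\,(1-q^2/t)^3\,(1-q^3/t^2)}.
\]
Take $\zeta=e^{2\pi\mathrm i/3}$. At $q=t=\zeta$ the numerator is nonzero, and exactly seven factors of the denominator vanish. So Lemma~\ref{lem:pole} applies with $p=7$, and $\|C_{N\bb}\|\ge cN^7$ for large multiples $N$ of $3$.

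By~\eqref{eq:upper}, $C_{N\bb}(1,1)=O(N^6)$. Thus $C_{N\bb}$ has a negative coefficient for every sufficiently large multiple $N$ of $3$. Appending zeros to $\ba$ does not change $C_\ba$~\cite[Section 2.3]{GHSR}, which gives the result for all $k\ge7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}(ii) and (iii)]
We first recall from~\cite[Section 7.2]{GL} that every $\ba$ with $a_2\ge\dots\ge a_k\ge0$ equals $\ba(f)$ for some repetition-free $f$. Explicitly, let $\lambda$ be the partition corresponding to $\ba$, and put $\lambda_0=\lambda_1+a_2$ and $n=k+\lambda_0+1$. The path through the points $(j,\lambda_{k-j}+j/k)$, $0\le j\le k$, is concave. Apply Theorem~\ref{thm:GL} to the set of points of $[k-1]\times[n-k-1]$ lying weakly between this path and its centrally symmetric image.

Now let $k=2m^2$, and choose $f_N$ with $\ba(f_N)=N\bb$. Construct a standard tableau $S$ by filling the antidiagonals one after another: first the $2m-1$ shortest ones completely, and then $m$ boxes of the next one. We count the factors in the denominator of~\eqref{eq:spec} that vanish at $q=-1$.
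\begin{itemize}
\item The difference $c_i-c_{i+1}$ is even exactly when $i$ and $i+1$ lie on the same antidiagonal. This happens $k-2m$ times.
\item The shape of $S$ has $1+3+\dots+(2m-1)=m^2$ boxes of even content, and hence equally many of odd content. So its $2$-core is empty, and it has $k/2=m^2$ even hook lengths.
\end{itemize}
The numerator does not vanish at $q=-1$. Thus~\eqref{eq:spec} has a pole there of order
\[
p=k-2m+m^2=k-1+(m-1)^2\ge k.
\]
For example, when $m=2$ one can take the shape $(4,3,1)$ with contents $0,1,-1,2,0,-2,3,1$. There are four even differences and four even hooks, so $p=8$.

Apply Lemma~\ref{lem:pole} with $\zeta=-1$, in which case $t=1/q$. By Theorem~\ref{thm:main}(ii), $\|\Rt_{f_N}\|\ge cN^p$ for large even $N$, whereas $C_{f_N}=O(N^{k-1})$ by~\eqref{eq:upper}. The absolute values of the negative coefficients of $\Rt_{f_N}$ therefore add up to
\[
\tfrac12\big(\|\Rt_{f_N}\|-C_{f_N}\big)\ge\tfrac c3N^p
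\]
for large even $N$.

By Katz's theorem on varieties with polynomial point count~\cite[Appendix]{HRV}, the coefficient of $q^j$ in $\Rt_f(q)$ equals $\sum_i(-1)^i\dim\operatorname{gr}^W_{2j}H^i_c(\X_f)$. So the quantity just estimated is a lower bound for $\dim H_c^{\mathrm{odd}}(\X_{f_N})$, which equals $\dim H^{\mathrm{odd}}(\X_{f_N})$ by Poincar\'e duality.

This proves (iii), and also (ii) for $k=8$. For $k>8$, append zeros to the sequence used for $k=8$. By Theorem~\ref{thm:main}(ii), this does not change $\Rt_f(q)$.
\end{proof}

\section{Further directions}
\begin{remark}
The following picture motivated Theorem~\ref{thm:neg}, though it is not used in the proof. The polynomial $C_\ba(q,t)$ is a virtual Euler characteristic of a line bundle on the punctual flag Hilbert scheme of $k$ points, which has expected dimension $k-1$~\cite{GHSR}. Flag Hilbert schemes are known to exceed their expected dimension for large $k$~\cite{GNR}. For $k=7$, the flags of homogeneous ideals through the tableau used in Section~6 form a copy of $\mathbb P^1\times\mathrm{Fl}_3\times\mathbb P^3$. Its dimension is $7$, the order of the pole that we found.
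\end{remark}

Our counterexamples are asymptotic, and we have not determined the least $N$ that works. Together with~\cite{GHSR}, they leave only the following values of $k$ undecided.

\begin{problem}
Let $f\in\Th$ be repetition-free. Are the coefficients of $C_{\ba(f)}(q,t)$ nonnegative when $k\in\{5,6\}$? Are those of $\Rt_f(q)$ nonnegative when $k\in\{5,6,7\}$?
\end{problem}

\end{document}
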